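\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}{Notations}
\newtheorem{remark}[note]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ct}{\mathbin{\lrcorner}}
\newcommand{\W}{\mathcal W}
\newcommand{\pa}{\mathbf a}
\newcommand{\pf}{\mathbf f}
\newcommand{\pg}{\mathbf g}
\newcommand{\pu}{\mathbf u}
\newcommand{\pw}{\mathbf w}
\newcommand{\py}{\mathbf y}

\title[Optimal extension on K\"ahler manifolds]{The optimal Ohsawa--Takegoshi theorem on K\"ahler manifolds without strong openness}
\author{Claude}
\date{Autonomous unpublished manuscript}

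\begin{document}

\begin{abstract}
We give a short proof of Cao's optimal $L^2$ extension theorem for line bundles with singular metrics on weakly pseudoconvex K\"ahler manifolds. We estimate a section together with its $\db$-derivative, which absorbs the positivity lost in regularizing the metric. The proof does not use the strong openness theorem, the local Ohsawa--Takegoshi theorem or Siu's lemma.
\end{abstract}

\maketitle

\section{Introduction}

On a pseudoconvex domain, the extension theorem of Ohsawa and Takegoshi \cite{OT87} now has short proofs, even with the optimal constant of \cite{Blo13,GZ15a}; see \cite{BL16} and B.-Y.~Chen's recent note \cite{Che26}. These proofs begin by smoothing the weight without loss of positivity and by choosing some holomorphic extension. On a K\"ahler manifold neither step is available, and the known proofs are much heavier. The model statement is the following.

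\begin{thm}[{\cite[Thm 1.1]{Cao17}}]\label{disc}
Let $\pr:X\to\{|z|<R\}\subset\mathbb C$ be a proper holomorphic map from a K\"ahler manifold $(X,\omega)$, submersive along $X_0=\pr^{-1}(0)$. Let $(L,h)$ be a line bundle with a singular metric such that $i\Theta_h(L)\ge0$. For each square integrable $f\in H^0(X_0,K_{X_0}\otimes L)$ there is $F\in H^0(X,K_X\otimes L)$ with $F|_{X_0}=d\pr\wedge f$ and
$$\int_X|F|^2_{\omega,h}\,dV_\omega\le\pi R^2\int_{X_0}|f|^2_{\omega,h}\,dV_{X_0,\omega}.$$
\end{thm}

\noindent Volume forms are normalized so that $|dz_1\wedge\dots\wedge dz_d|^2dV$ is Lebesgue measure in dimension $d$.

We shall deduce this statement, and the general theorem of J.~Cao behind it, directly from the Bochner--Kodaira--Nakano inequality. The general theorem involves the weights of Guan and Zhou \cite{GZ15a}.

\begin{note}
Let $\delta>0$ and $A\in\mathbb R$. Let $c_A$ be positive and continuous on $[-A,\infty)$, smooth on $(-A,\infty)$, with $c_A(x)e^{-x}$ integrable. Put
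$$p(x)=\frac{c_A(-A)e^A}{\delta}+\int_{-A}^xc_A(y)e^{-y}dy,\qquad
s(x)=\frac1{p(x)}\Big(\frac{c_A(-A)e^A}{\delta^2}+\int_{-A}^xp(y)\,dy\Big).$$
Thus $p$ is the function $e^{-u}$ of \cite{Cao17}. As there, we assume $p\ge c_A\,s\,e^{-x}$, that is, $p\ge sp'$. Since $(sp)'=p$, we have $s'=1-sp'/p$, and therefore
\begin{equation}\label{s}
0\le s'<1,\qquad \delta^{-1}\le s(x)\le\delta^{-1}+A+x.
\end{equation}
Moreover $s(x)\to\infty$ as $x\to\infty$, because $0<p(-A)\le p\le p(\infty)<\infty$.
\end{note}

\begin{thm}\label{main}
Let $(X,\omega)$ be a weakly pseudoconvex K\"ahler manifold of dimension $n$. Let $v$ be a holomorphic section of a smooth hermitian bundle $(E,h_E)$ of rank $r$, whose zero scheme $Z$ is smooth of codimension $r$. Assume $\Psi:=\ln|v|^{2r}\le A$ and put $t:=-\Psi$. Let $h=h_0e^{-\varphi}$ be a singular metric on a line bundle $L$, with $h_0$ smooth and $i\Theta_h(L)\ge\gamma$ for a continuous $(1,1)$-form $\gamma$. Assume:
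\begin{itemize}
\item[(A)] On each relatively compact open set there are functions $\varphi_k\ge\varphi$, uniformly bounded above and converging pointwise to $\varphi$, such that $Y_k=\{\varphi_k=-\infty\}$ is analytic and, outside $Y_k$, the metric $h_k=h_0e^{-\varphi_k}$ is smooth with $i\Theta_{h_k}(L)\ge\gamma-\omega/k$.
\item[(B)] $s(t)\,(\gamma+\ddb\Psi)+\ddb\Psi\ge0$ on $X\setminus Z$.
\end{itemize}
Then each $f\in H^0(Z,K_X\otimes L\otimes\mathcal I(\varphi|_Z))$ has an extension $F\in H^0(X,K_X\otimes L)$ with
\begin{equation}\label{goal}
\int_Xc_A(t)\,|F|^2_{\omega,h}\,dV_\omega\le p(\infty)\int_Z|f|^2_{\omega,h}\,d\nu .
\end{equation}
Here $d\nu=|\Lambda^r(dv)|^{-2}dV_{Z,\omega}$ is the measure defined by
\begin{equation}\label{nu}
\int_ZG\,d\nu=\lim_{m\to\infty}\int_{\{m\le t\le m+1\}}G\,e^t\,dV_\omega,\qquad G\in C^0_c(X).
\end{equation}
\end{thm}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite{Cao17} (Theorem 1.3 there). The decreasing analytic approximations assumed there satisfy (A). With $\theta=\gamma+\ddb\Psi$, the curvature hypothesis there is printed as
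$$a(t)\,\theta+\ddb\Psi\ge0\quad\text{for a continuous function }0<a\le s.$$
It has to be read together with $\theta\ge0$. That inequality is used near $Z$ in the proof in \cite{Cao17}, and its counterpart is a hypothesis of \cite[Thm 2.1]{GZ15a}. The two inequalities imply (B). (On $\{\Psi=A\}$, use continuity at boundary points and $\ddb\Psi=0$ at interior points.)

The printed inequality alone is not sufficient. On the unit disc take trivial bundles, $v=z$, $|v|^2=|z|^2e^{|z|^2-1}$, $A=0$, $c_A=\delta=1$, $h=e^{\ell|z|^2}$, $\gamma=-\ell\,i\,dz\wedge d\bar z$ and $a=1/\ell$, with $\ell\ge1$. Then $a\theta+\ddb\Psi>0$. For $f=dz$ the right side of \eqref{goal} does not depend on $\ell$, while by the mean value inequality the left side is at least $\int_{|z|<1}e^{\ell|z|^2}$.
\end{remark}

Let us recall the earlier proofs. L.~Yi \cite{Yi12} treated sections with slightly more integrability than the theorem assumes. Cao \cite{Cao17} combined her method with \cite{GZ15a} and with the strong openness theorem \cite{GZ15b}. Zhou and Zhu \cite{ZZ18,ZZ20} proved optimal extension theorems in the same setting, using strong openness and a generalization of a lemma of Siu. The recent accounts \cite[\S1]{QZZ26} and \cite[\S3]{LPWZ26} still present these two results as the essential tools. The related theorems of openness type \cite{XZ22,XZ26} start from a section which is already holomorphic near $Z$.

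The need for these tools comes from an order of limits. One cuts off on the tube $\{t\ge m\}$, where the twist factor has size $m$, and regularization costs $\omega/k$. The usual $L^2$ estimate with an error term requires the product $m/k$ to be small. So $k\gg m$, and the weight is in effect already singular when the tube shrinks. One then needs the local extension theorem to build a smooth extension adapted to $\varphi$, strong openness to control its $\db$, and Siu's lemma to compute the limit \eqref{nu}.

We take the limits in the opposite order. To do so we replace $\db$ by the operator
$$D(\alpha,\beta)=(\db\alpha-\mu\beta,\,-\db\beta),\qquad\mu>0,$$
on pairs of forms. Its Laplacian is $\Box+\mu^2$. The term $\mu^2$ is multiplied by the twist factor just as the curvature is, so $\mu^2\sim1/k$ absorbs the loss for all large $m$ at once. Moreover every smooth extension $\tilde f$ gives a $D$-closed pair $(\tilde f,\mu^{-1}\db\tilde f)$, so no adapted extension is required. The outcome is an extension $F_k$ with $\|\db F_k\|^2=O(1/k)$, and an elementary lemma shows that its restriction to $Z$ survives in the limit.

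The other ingredients are borrowed. The functions $p,s$ and the truncation of $t$ come from \cite{Blo13,GZ15a}. Obtaining a twisted inequality by a change of metric is standard, see \cite{MV07}. The use of complete metrics off analytic sets is due to Demailly \cite{Dem82}. Algebraically, $D$ is the usual differential of a mapping cone; such a cone is used in \cite[Lemma 2.10]{QZZ26} for another purpose, to compare topologies on cohomology groups.

\section{Proof of Theorem \ref{main}}

We write $\eta\ct$ for the pointwise adjoint of $\eta\wedge$. We use the following classical facts; for (i)--(iii) see \cite[Ch.~VII, VIII]{Dem}.

\begin{enumerate}
\item[(i)] (Bochner--Kodaira--Nakano.) Let $\omega$ be K\"ahler, and let $H$ be a smooth metric on $L$ with $i\Theta_H\ge\sum_lb_l\,i\partial\phi_l\wedge\db\phi_l-\lambda\omega$, for real functions $b_l,\phi_l$ and a constant $\lambda$. Every smooth compactly supported $L$-valued $(n,q)$-form $\alpha$ satisfies
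$$\|\db\alpha\|^2+\|\db^*\alpha\|^2+q\lambda\|\alpha\|^2\ge\sum_l\int b_l\,|\db\phi_l\ct\alpha|^2dV_\omega.$$
\item[(ii)] If $\omega$ is complete, such forms are dense in $\Dom\db\cap\Dom\db^*$ for the graph norm. There are also compactly supported cut-off functions, equal to $1$ on a given compact set, with arbitrarily small gradient.
\item[(iii)] For an $(n,q)$-form $\alpha$, the density $|\alpha|^2_\omega dV_\omega$ decreases when $\omega$ increases. It is independent of $\omega$ if $q=0$.
\item[(iv)] If $\Omega\Subset X$ is a sublevel set of a smooth psh exhaustion and $S$ is analytic near $\overline\Omega$, then $\Omega\setminus S$ has a complete K\"ahler metric \cite[Thm 1.3, 1.5]{Dem82}.
\item[(v)] If $\alpha,\beta\in L^2_{\rm loc}$ and $\db\alpha=\beta$ outside a nowhere dense analytic set, then $\db\alpha=\beta$ everywhere \cite[Lemme 6.9]{Dem82}.
\end{enumerate}
We also use \emph{lower semicontinuity}: if $\alpha_j\to\alpha$ weakly in $L^2_{\rm loc}$ and semipositive hermitian forms $Q_j$ tend to $Q$ almost everywhere, then $\int Q(\alpha)\le\liminf\int Q_j(\alpha_j)$. Egorov's theorem reduces this to the case of uniform convergence.

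\medskip\noindent\textbf{Pairs.}
A \emph{pair of degree $q$} is a couple $\pa=(\alpha,\beta)$ of $L$-valued forms of bidegrees $(n,q)$ and $(n,q+1)$. We put $|\pa|^2=|\alpha|^2+|\beta|^2$ and, for a constant $\mu>0$ and a $(0,1)$-form $\eta$,
$$D\pa=(\db\alpha-\mu\beta,\,-\db\beta),\qquad\eta\wedge\pa=(\eta\wedge\alpha,\,-\eta\wedge\beta).$$
Then $D^2=0$, and $D(\phi\pa)=\phi D\pa+\db\phi\wedge\pa$ for a function $\phi$. The $D$-closed pairs are exactly those of the form $(\alpha,\mu^{-1}\db\alpha)$.

\medskip\noindent\textbf{Traces.}
For $U\subset X$ open, let $\W(U)$ be the space of sections $F$ of $K_X\otimes L$ such that $F,\db F\in L^2_{\rm loc}(U)$ and $|v|^{1-2r}|\db F|^2\in L^1_{\rm loc}(U)$. It contains the smooth sections, since $|v|^{1-2r}$ is locally integrable.

Consider a chart of $U$ with coordinates $(z,w)\in\mathbb C^r\times\mathbb C^{n-r}$, in which $Z=\{z=0\}$ and $K_X\otimes L$ is trivialized. A \emph{box} is a product of balls $B\times B'$, with $B$ centered at $0$, which is relatively compact in such a chart. On a box, $|v|$ and $|z|$ are comparable. Let $M_\rho F(w)$ be the mean of $F(\cdot,w)$ over $\{|z|<\rho\}$. The following calculus lemma is proved in the appendix.

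\begin{lemma}\label{trace}
{\rm(a)} For $F\in\W(U)$, on each box $M_\rho F$ has a limit $\tr F$ in $L^2(B')$ as $\rho\to0$. We have $\tr F=F|_Z$ if $F$ is smooth, and $\tr F=0$ if $e^t|F|^2$ is locally integrable.

{\rm(b)} Let $F_j\in\W(U)$ be bounded in $L^2_{\rm loc}(U\setminus Z)$, with $|v|^{1-2r}|\db F_j|^2$ bounded in $L^1_{\rm loc}(U)$. Suppose that on each box $\tr F_j=f$ for large $j$. Then, along a subsequence, $F_j\to F$ and $\db F_j\to\db F$ weakly in $L^2_{\rm loc}(U)$, where $F\in\W(U)$ and $\tr F=f$. The same holds if the $F_j$ are defined only on open sets increasing to $U$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Put $I=\int_Z|f|^2_{\omega,h}d\nu$, and let $\psi$ be a smooth psh exhaustion of $X$. We may assume $I<\infty$. Indeed, otherwise only the existence of $F$ is asserted, and we replace $h_0$ by $h_0e^{-\kappa(\psi)}$ with $\kappa$ convex and rapidly increasing.

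Fix a sublevel set $\Omega$ of $\psi$, a sequence $\varphi_k$ as in (A) near $\overline\Omega$, and a constant $\Gamma$ with $-\Gamma\omega\le\gamma\le\Gamma\omega$ on $\Omega$. Constants $C$ will be independent of $k$ and $m$. Note that $h_0/C\le h_k\le h$. Set
$$\ep=1/k,\qquad\mu^2=2(1+2\delta^2\Gamma)\,\ep .$$

\medskip\noindent\textbf{Step 1: The weights.}
We perturb $s$ and $p$ so that the resulting weight is large enough near $Z$ for Lemma \ref{trace}. Define $s_k$ and $p_k$ by
$$s_k=s+\frac{\ep}{1+s},\qquad(s_kp_k)'=p_k,\qquad p_k(-A)=p(-A).$$
By \eqref{s} we have $s_k'\ge0$ and
$$1-s_k'=1-s'+\frac{\ep s'}{(1+s)^2}\ge\frac{\ep}{(1+s)^2},\qquad
\frac{\ep}{(1+s)^3}\le\frac{p_k'}{p_k}=\frac{1-s_k'}{s_k}\le\frac{p'}p+\frac{\delta\ep s'}{(1+s)^2}.$$
Hence $p(-A)\le p_k\le e^{\delta\ep}p(\infty)$. Since $s_k\to s$ and $s_k'\to s'$ uniformly, the functions $c_k(x):=p_k'(x+\ep)e^x$ tend to $c_A$ locally uniformly on $[-A,\infty)$. Since $s$ grows at most linearly and $|v|=e^{-t/2r}$, we also get
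\begin{equation}\label{gain}
p_k'(x)\,e^t\ge\frac{\ep}{C}\,|v|^{1-2r}\qquad\text{whenever }-A\le x\le t+1.
\end{equation}

Fix a smooth function $b_0\ge0$ with support in $(0,1)$ and integral $1$. For large $m$, define $\chi$ by $\chi(x)=x+\ep$ for $x\le m$ and $\chi''(x)=-b_0(x-m)$. Then $0\le\chi'\le1$, and $\chi'=0$ on $[m+1,\infty)$. Put
$$T=\chi(t),\qquad b=b_0(t-m),\qquad H=h_ke^t,\qquad M=\Omega\setminus(Y_k\cup Z).$$
The function $T$ is bounded, and $-A+\ep\le T\le t+\ep$. Let us check that for fixed $k$ and all large $m$,
\begin{equation}\label{curv}
s_k(T)\Big(i\Theta_H+\frac{\mu^2}2\omega\Big)-\ddb T\ge b\,i\partial t\wedge\db t\qquad\text{on }M.
\end{equation}

Put $\sigma=1/s(t)$ and $\tau=\chi'(t)/s_k(T)$. Where $t\le m$ we have $s(t)\le s_k(T)\le s(t)+2\ep$. Where $t\ge m$, both $\sigma$ and $\tau$ lie in $[0,1/s(m)]$. So $|\sigma-\tau|\le2\delta^2\ep$ everywhere once $m$ is large. Hypothesis (B) says that $\ddb\Psi\ge-\gamma/(1+\sigma)$. Therefore
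$$i\Theta_H+\tau\,\ddb\Psi\ge\gamma+(1+\tau)\,\ddb\Psi-\ep\omega\ge\frac{\sigma-\tau}{1+\sigma}\gamma-\ep\omega\ge-\frac{\mu^2}2\omega.$$
This is \eqref{curv}, because $-\ddb T=\chi'(t)\,\ddb\Psi+b\,i\partial t\wedge\db t$.

\medskip\noindent\textbf{Step 2: An almost holomorphic extension.}
In this step $k$ is fixed. We construct $F_k\in\W(\Omega)$ with $\tr F_k=f$ and
\begin{equation}\label{almost}
\int_\Omega c_k(t)\Big(|F_k|^2_{\omega,h_k}+\mu^{-2}|\db F_k|^2_{\omega,h_k}\Big)dV_\omega\le e^{\delta\ep}p(\infty)\,I.
\end{equation}

Glue the local extensions $(z,w)\mapsto f(w)$ by a partition of unity. This gives a smooth extension $\tilde f$ of $f$ with $\db\tilde f=0$ at the points of $Z$. It vanishes near the components of $Z$ on which $f\equiv0$.

Next we cut $\tilde f$ off near the poles of $\varphi_k$. The analytic set $N=Y_k\cap\supp f$ has measure zero in $Z$, because $I<\infty$. Let $\hat\omega$ be a complete K\"ahler metric on $\Omega\setminus N$, and put $\omega_j=\omega+\hat\omega/j$. Choose $\xi_j\in C^\infty_c(\Omega\setminus N)$ with $0\le\xi_j\le1$ and $|\db\xi_j|_{\omega_j}\le\mu/j$, such that $\xi_j=1$ on any given compact set for large $j$. Consider the $D$-closed pair
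$$\pf_j=\big(\xi_j\tilde f,\ \mu^{-1}\db(\xi_j\tilde f)\big).$$
Its support is compact and does not meet $Y_k\cap Z$. So $|\pf_j|^2_{\omega_j,h_k}dV_{\omega_j}=G\,dV_\omega$ with $G$ \emph{continuous} near $Z$. On $Z$ we have, by (iii),
$$G=\big(\xi_j^2+\mu^{-2}|\db\xi_j|^2_{\omega_j}\big)|f|^2_{\omega,h_k}\le(1+j^{-2})|f|^2_{\omega,h}.$$
By polar coordinates in $v$, the limit \eqref{nu} is unchanged if $b$ replaces the characteristic function of $\{m\le t\le m+1\}$. We can thus choose $m=m_j\ge j$ such that \eqref{curv} holds, $\supp\pf_j\cap\{t\ge m\}$ does not meet $Y_k$, and
$$\int_Mb\,|\pf_j|^2_{\omega_j,H}\,dV_{\omega_j}\le I_j:=(1+j^{-2})I+j^{-1}.$$
The pair $\pg_j=D\big((1-\chi'(t))\pf_j\big)=b\,\db t\wedge\pf_j$ is smooth, $D$-closed and compactly supported in $M$.

\smallskip\noindent\emph{Claim. There is a pair $\pu_j$ on $M$ such that $D\pu_j=\pg_j$ and}
\begin{equation}\label{claim}
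\int_Mp_k'(T)\,e^t\,|\pu_j|^2_{\omega_j,h_k}\,dV_{\omega_j}\le e^{\delta\ep}p(\infty)\,I_j.
\end{equation}
This is Lemma \ref{key} below, applied to $s_k$, $p_k$ and $\omega_j$. Its hypotheses follow from (iv), \eqref{curv} and $\omega_j\ge\omega$.

\smallskip
The pair $(1-\chi'(t))\pf_j-\pu_j$ is $D$-closed on $M$, so it can be written
\begin{equation}\label{Fkj}
(1-\chi'(t))\pf_j-\pu_j=\big(F_{k,j},\ \mu^{-1}\db F_{k,j}\big).
\end{equation}
For fixed $j$, the function $p_k'(T)$ has a positive lower bound. So $e^t|\pu_j|^2$ is locally integrable on $\Omega\setminus N$. By (v), the identity \eqref{Fkj} holds on $\Omega\setminus N$, and $F_{k,j}\in\W(\Omega\setminus N)$. By Lemma \ref{trace}(a), $\tr F_{k,j}=\xi_jf$.

The pairs $\pf_j$ are locally uniformly bounded on $\Omega\setminus N$. Hence \eqref{gain} and \eqref{claim} show that Lemma \ref{trace}(b) applies on $\Omega\setminus N$ as $j\to\infty$. Let $F_k$ be the limit. On $\{t\le m_j\}$ we have $\chi'(t)=1$ and $p_k'(T)e^t=c_k(t)$. So \eqref{almost} follows from \eqref{claim} by lower semicontinuity.

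By \eqref{gain}, \eqref{almost} and (v), $F_k$ belongs to $\W(\Omega)$. Its trace is $f$ outside $N$, hence almost everywhere on $Z\cap\Omega$.

\medskip\noindent\textbf{Step 3: Passing to the limit.}
By \eqref{almost}, the sequence $F_k$ is bounded in $L^2_{\rm loc}(\Omega\setminus Z)$, and $\db F_k\to0$ in that space. By \eqref{gain} and \eqref{almost},
$$\int_\Omega|v|^{1-2r}|\db F_k|^2_{\omega,h_0}dV_\omega\le C\mu^2/\ep,$$
and $\mu^2/\ep$ does not depend on $k$. Lemma \ref{trace}(b) gives a weak limit $F_\Omega\in\W(\Omega)$ with trace $f$. The form $\db F_\Omega$ is in $L^2_{\rm loc}(\Omega)$ and vanishes outside $Z$. Hence $F_\Omega$ is holomorphic, and it extends $f|_{Z\cap\Omega}$. By lower semicontinuity,
$$\int_\Omega c_A(t)\,|F_\Omega|^2_{\omega,h}\,dV_\omega\le p(\infty)\,I.$$
Finally let $\Omega$ increase to $X$, and apply Lemma \ref{trace}(b) and lower semicontinuity once more.
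\end{proof}

It remains to prove the estimate behind the Claim.

\begin{lemma}\label{key}
Let $M$ be an $n$-dimensional manifold admitting a complete K\"ahler metric. Let $\omega$ be any K\"ahler metric on $M$, and $H$ a smooth metric on $L$. Let $s,p$ be smooth positive functions on a compact interval $J$ with $(sp)'=p$ and $0\le s'<1$. Let $T:M\to J$, $t$ and $b\ge0$ be smooth real functions such that
$$s(T)\Big(i\Theta_H+\frac{\mu^2}2\omega\Big)-\ddb T\ge b\,i\partial t\wedge\db t.$$
Let $\pf$ be a smooth pair of degree $0$ such that $b\pf$ has compact support and $\pg=b\,\db t\wedge\pf$ is $D$-closed. Then $D\pu=\pg$ has a solution with
$$\int_Mp'(T)\,|\pu|^2_{\omega,H}\,dV_\omega\le\int_Mp(T)\,b\,|\pf|^2_{\omega,H}\,dV_\omega.$$
\end{lemma}

\begin{proof}
We write $s,p,s',p'$ for their compositions with $T$.

\smallskip\noindent\emph{Step 1: The a priori inequality.}
Let $\pa=(\alpha,\beta)$ be a smooth compactly supported pair of degree $1$. For any smooth metric on $L$ we have $D^*\pa=(\db^*\alpha,\,-\mu\alpha-\db^*\beta)$. In $\|D\pa\|^2+\|D^*\pa\|^2$ the two cross terms $\mp2\mu\operatorname{Re}\langle\db\alpha,\beta\rangle$ cancel, so
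\begin{equation}\label{mass}
\|D\pa\|^2+\|D^*\pa\|^2=\|\db\alpha\|^2+\|\db^*\alpha\|^2+\|\db\beta\|^2+\|\db^*\beta\|^2+\mu^2\|\pa\|^2.
\end{equation}
We use this identity for the metric $spH$. Since $(\ln sp)'=1/s$, its curvature is
$$i\Theta_H-\frac1s\,\ddb T+\frac{s'}{s^2}\,i\partial T\wedge\db T\ \ge\ \frac bs\,i\partial t\wedge\db t+\frac{s'}{s^2}\,i\partial T\wedge\db T-\frac{\mu^2}2\omega.$$
Apply (i) to $\alpha$ and $\beta$, with $\lambda=\mu^2/2$ and $q=1,2$. The last term of \eqref{mass} absorbs the terms containing $\lambda$.

From now on, norms and adjoints refer to the metric $pH$. The adjoint of $D$ for $spH$ sends $\pa$ to $s^{-1}D^*(s\pa)=D^*\pa-s'\py$, where $\py=s^{-1}\db T\ct\pa$. The inequality just obtained therefore reads
$$\|\sqrt b\,\db t\ct\pa\|^2+\|\sqrt{ss'}\,\py\|^2\le\|\sqrt s\,D\pa\|^2+\|\sqrt s\,(D^*\pa-s'\py)\|^2.$$
By convexity, $|D^*\pa-s'\py|^2\le|D^*\pa|^2/(1-s')+s'|\py|^2$. Since $s/(1-s')=p/p'$, we conclude that
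\begin{equation}\label{apriori}
\|\sqrt b\,\db t\ct\pa\|^2\le\|\sqrt s\,D\pa\|^2+\|\sqrt{p/p'}\,D^*\pa\|^2.
\end{equation}

\smallskip\noindent\emph{Step 2: Duality.}
Suppose first that $\omega$ is complete. The operator $D$ differs from $\db\oplus(-\db)$ by a bounded operator, and $s$, $p/p'$ are bounded. So by (ii), inequality \eqref{apriori} holds on $\Dom D\cap\Dom D^*$.

Let $\pa\in\Dom D^*$, and let $\pa_1$ be its orthogonal projection on $\ker D$. Then $\pa-\pa_1$ is orthogonal to $\pg$ and to the image of $D$. In particular $D^*\pa_1=D^*\pa$, and
$$|\langle\pg,\pa\rangle|=|\langle\sqrt b\,\pf,\sqrt b\,\db t\ct\pa_1\rangle|\le\|\sqrt b\,\pf\|\;\|\sqrt{p/p'}\,D^*\pa\|.$$
By the Hahn--Banach and Riesz theorems, there is $\pw$ with $\|\pw\|\le\|\sqrt b\,\pf\|$ and $\langle\pg,\pa\rangle=\langle\pw,\sqrt{p/p'}\,D^*\pa\rangle$ for all such $\pa$. Take $\pu=\sqrt{p/p'}\,\pw$.

In general, apply this to $\omega+\rho\,\omega'$, where $\omega'$ is a complete K\"ahler metric and $\rho>0$. The curvature hypothesis still holds, and by (iii) the right side of the estimate does not increase. The solutions are bounded in $L^2_{\rm loc}(M)$ as $\rho\to0$. By lower semicontinuity, a weak limit has the required properties.
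\end{proof}

\section{Application}

Hypothesis (A) is in fact always satisfied. This is Demailly's regularization theorem \cite[Prop.~3.7]{Dem92}, whose proof by gluing over a finite covering applies on any relatively compact open set. We use it only for the following deduction, which is the one indicated in \cite{GZ15a,Cao17}.

\begin{proof}[Proof of Theorem \ref{disc}]
The function $-\ln(R^2-|\pr|^2)$ is a psh exhaustion of $X$. Take $E$ trivial, $v=\pr$, $A=\ln R^2$, $c_A=1$ and $\gamma=0$. Then (B) holds, since $\ddb\Psi=0$ outside $X_0$. The function $p^2-spp'$ vanishes at $-A$ and has derivative $pp'-spp''>0$, so $p\ge sp'$. Moreover
$$p(\infty)=(1+\delta^{-1})R^2,\qquad\int_{X_0}|d\pr\wedge f|^2_{\omega,h}\,d\nu=\pi\int_{X_0}|f|^2_{\omega,h}\,dV_{X_0,\omega}.$$
Apply Theorem \ref{main} to $d\pr\wedge f$, and let $\delta\to\infty$ using Montel's theorem.
\end{proof}

\section{Appendix}

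\begin{proof}[Proof of Lemma \ref{trace}]
(a) Fix a box $Q=B\times B'$, and suppose first that $F$ is smooth. The mean of $F(\lambda z,w)$ over $|z|<1$ is a radial function of $\lambda\in\mathbb C$. Its radial derivative at $\lambda=\rho>0$ is therefore twice its $\bar\lambda$-derivative. This gives
$$M_{\rho_2}F-M_{\rho_1}F=\int_{\rho_1}^{\rho_2}\frac2\rho\,M_\rho\Big(\sum_l\bar z_l\frac{\partial F}{\partial\bar z_l}\Big)d\rho,\qquad0<\rho_1<\rho_2.$$
By mollification, this identity holds whenever $F,\db F\in L^2_{\rm loc}$. By the Cauchy--Schwarz inequality, the squared $L^2(B')$ norm of the integrand is at most
$$C\rho^{-2r}\int_{Q\cap\{|z|<\rho\}}|\db F|^2\le\frac C\rho\int_Q|z|^{1-2r}|\db F|^2.$$
As $\rho^{-1/2}$ is integrable at $0$, the limit $\tr F$ exists, and
\begin{equation}\label{modulus}
\|M_\rho F-\tr F\|^2_{L^2(B')}\le C\rho\int_Q|z|^{1-2r}|\db F|^2.
\end{equation}
For smooth $F$ it is clear that $\tr F=F|_Z$. If $e^t|F|^2$ is locally integrable, then
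$$\|M_\rho F\|^2_{L^2(B')}\le C\int_{Q\cap\{|z|<\rho\}}|z|^{-2r}|F|^2\longrightarrow0.$$

(b) Let $\zeta\in C^\infty_c(B)$ be equal to $1$ near $0$. Cauchy's formula in the variable $z_1$ gives $\|\zeta F_j\|_{L^2(Q)}\le C\|\db(\zeta F_j)\|_{L^2(Q)}$. The right side is bounded, because $\db\zeta$ vanishes near $Z$. So $F_j$ and $\db F_j$ are bounded in $L^2_{\rm loc}(U)$, and along a subsequence they converge weakly to some $F$ and to $\db F$. By lower semicontinuity, $F\in\W(U)$.

By \eqref{modulus}, $\|M_\rho F_j-f\|^2_{L^2(B')}\le C\rho$ for large $j$, with $C$ independent of $j$ and $\rho$. Since $M_\rho:L^2(Q)\to L^2(B')$ is a bounded operator, the same inequality holds for $F$. Letting $\rho\to0$ gives $\tr F=f$.
\end{proof}

\begin{thebibliography}{LPWZ26}

\bibitem[BL16]{BL16} B. Berndtsson and L. Lempert, \emph{A proof of the Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan \textbf{68} (2016), 1461--1472.

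\bibitem[Blo13]{Blo13} Z. B\l ocki, \emph{Suita conjecture and the Ohsawa--Takegoshi extension theorem}, Invent. Math. \textbf{193} (2013), 149--158.

\bibitem[Cao17]{Cao17} J. Cao, \emph{Ohsawa--Takegoshi extension theorem for compact K\"ahler manifolds and applications}, in: Complex and Symplectic Geometry, Springer INdAM Ser. \textbf{21} (2017). References are to arXiv:1404.6937.

\bibitem[Che26]{Che26} B.-Y. Chen, \emph{The weight-lowering technique and the Ohsawa--Takegoshi extension theorem}, arXiv:2612.27301.

\bibitem[Dem82]{Dem82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem[Dem92]{Dem92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

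\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.

\bibitem[GZ15a]{GZ15a} Q. Guan and X. Zhou, \emph{A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. \textbf{181} (2015), 1139--1208.

\bibitem[GZ15b]{GZ15b} Q. Guan and X. Zhou, \emph{A proof of Demailly's strong openness conjecture}, Ann. of Math. \textbf{182} (2015), 605--616.

\bibitem[LPWZ26]{LPWZ26} Y. Li, M. P\u aun, Z. Wang and X. Zhou, \emph{Psh variation of singular K\"ahler--Einstein metrics and invariance of plurigenera for smooth K\"ahler families}, arXiv:2610.07826.

\bibitem[MV07]{MV07} J. D. McNeal and D. Varolin, \emph{Analytic inversion of adjunction: $L^2$ extension theorems with gain}, Ann. Inst. Fourier \textbf{57} (2007), 703--718.

\bibitem[OT87]{OT87} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

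\bibitem[QZZ26]{QZZ26} C. Qing, X. Zhou and L. Zhu, \emph{Optimal $L^2$ extension of cohomology classes and positivity of higher direct images}, arXiv:2612.01993.

\bibitem[XZ22]{XZ22} W. Xu and X. Zhou, \emph{Optimal $L^2$ extensions of openness type}, arXiv:2202.04791.

\bibitem[XZ26]{XZ26} W. Xu and X. Zhou, \emph{Optimal $L^2$ extensions of openness type II}, arXiv:2612.42636.

\bibitem[Yi12]{Yi12} L. Yi, \emph{An Ohsawa--Takegoshi theorem on compact K\"ahler manifolds}, arXiv:1104.2406.

\bibitem[ZZ18]{ZZ18} X. Zhou and L. Zhu, \emph{An optimal $L^2$ extension theorem on weakly pseudoconvex K\"ahler manifolds}, J. Differential Geom. \textbf{110} (2018), 135--186.

\bibitem[ZZ20]{ZZ20} X. Zhou and L. Zhu, \emph{Siu's lemma, optimal $L^2$ extension and applications to twisted pluricanonical sheaves}, Math. Ann. \textbf{377} (2020), 675--722.

\end{thebibliography}

\end{document}
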